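# Stability and area-minimization of Lawson–Osserman cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nie and Zhang proved that Lawson–Osserman cones of Type (II) are unstable, and that those of Type (I) are stable in a one-dimensional reduction. We prove that every Type (I) cone is stable in Euclidean space, which completes the stability classification. We also prove that the standard cone of every Type (I) triple $(n,p,k)$ is area-minimizing, as are all cones in a large explicit part of the moduli space. Finally, for $n\ge7$ and large $k$, the same moduli space contains stable cones that are not area-minimizing. So stability is determined by $(n,p,k)$, but area-minimization is not.

## 1. Introduction

### The cones

Let $\pi:S^n\to\mathbb P$ be a Hopf fibration, with base of dimension $p$ and fibres of dimension $q=n-p$. Thus $(n,p)$ is $(2l+1,2l)$, $(4l+3,4l)$ or $(15,8)$. For even $k\ge2$ put
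$$\Lambda=k(k+n-1),\qquad \lambda^2=\frac\Lambda p,\qquad c^2=\frac{q\Lambda}{n(\Lambda-p)},\qquad s^2=1-c^2 .$$
Then
$$c^2>\frac qn,\qquad s^2\lambda^2=\frac{\Lambda-n}{q}\,c^2,\qquad L^2:=c^2+s^2\lambda^2=\frac\Lambda n. \tag{1}$$

Let $f=\iota\circ\pi$, where $\iota$ is a minimal immersion of $\mathbb P$ into a unit sphere that multiplies lengths by $\lambda$. These maps are exactly the LOMSEs of type $(n,p,k)$ of Xu, Yang and Zhang [XYZ1]. Their components are spherical harmonics of degree $k$, and
$$F(x)=(cx,\,sf(x))$$
embeds $S^n$ as a minimal submanifold $M$ of a unit sphere. The cone over $M$ is a *Lawson–Osserman cone*. It is an entire Lipschitz minimal graph, generalizing the three examples of [LO]. The triples are divided into

- **Type (I):** $(3,2,2)$, $(5,4,2)$, $(5,4,4)$, and all triples with $n\ge7$;
- **Type (II):** $(3,2,k)$ with $k\ge4$, and $(5,4,k)$ with $k\ge6$.

We use the do Carmo–Wallach parametrization [DW, U]. Let $E$ be the $\Lambda$-eigenspace of the Laplacian of $\mathbb P$. Let $f_0:S^n\to E$ be the *standard* map, given by a suitably scaled orthonormal basis of $E$. Set
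$$\mathcal U=\operatorname{span}\{df_0(v)\otimes df_0(v):v\in TS^n\},\qquad \mathcal M=\{S\in\operatorname{Sym}^2E: S\perp\mathcal U,\ I+S\ge0\}.$$
Then $\mathcal M$ is a compact convex body in $\mathcal U^\perp$ with $0$ in its interior. Up to a linear isometry of their spans, the maps of type $(n,p,k)$ are exactly the maps $f_S=(I+S)^{1/2}f_0$ with $S\in\mathcal M$. We write $C_S$ for the corresponding cone and call $C_0$ *standard*.

A cone is *stable* if the second variation of area is nonnegative for all normal fields compactly supported away from the vertex. It is *area-minimizing* if its part in the unit ball has least mass among integral currents with the same boundary.

### Previous results

Xu, Yang and Zhang [XYZ1] asked which of these cones are area-minimizing. The following is known.

- The $(3,2,2)$ cone is area-minimizing (Harvey–Lawson [HL]), and so are all cones with $k=2$ (Xu–Yang–Zhang [XYZ2]). For the $(3,2,2)$ cone, strict stability is proved in [DL] and the Jacobi operator is analysed in [DZ].
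- Type (II) cones are not area-minimizing [XYZ1], and are unstable (Nie–Zhang [NZ]).
- Type (I) cones are stable under variations of the form $\{(rx,\rho(r)f(x))\}$ [NZ]. Their stability in Euclidean space is left open in [NZ].

To my knowledge, neither stability nor area-minimization had been decided for any Type (I) triple with $k>2$.

### New results

**Theorem A.** *A Lawson–Osserman cone $C$ is stable if and only if it is of Type (I). If $n\ge7$, its second variation satisfies*
$$\delta^2(V)\ \ge\ \frac{n^2-6n+1}{4}\int_C\frac{|V(w)|^2}{|w|^2}.$$

**Theorem B.** *A Type (I) cone $C_S$ is area-minimizing in each of the following cases:*

- *(a) $n\ge7$ and $S\in\frac{n-3}{n+3}\mathcal M$, with $k$ arbitrary;*
- *(b) $k=4$, with $S$ arbitrary (this includes the triple $(5,4,4)$);*
- *(c) $n\ge7$ and $k^2\le n(n-p)$, with $S$ arbitrary.*

*Consequently, a standard Lawson–Osserman cone is area-minimizing if and only if it is of Type (I).*

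**Theorem C.** *Fix $(n,p)$ with $n\ge7$. For every sufficiently large even $k$, there is a nonempty open set of $S\in\mathcal M$ for which the stable cone $C_S$ is not area-minimizing.*

All cones of a given triple are intrinsically isometric. So for large $k$ we obtain a connected family of mutually isometric, strictly stable, graphical cones that contains both minimizing and non-minimizing members. We do not determine the exact set of minimizing $S$ in that range.

Throughout, $|\cdot|$ is the Euclidean or Hilbert–Schmidt norm, and $\|\cdot\|$ is the operator norm.

## 2. Stability

**Lemma 1.** *Let $M^n$ be minimally immersed in a unit sphere, with second fundamental form $B$ and shape operators $A_\nu$. Suppose that $\langle B(e,e),B(e',e')\rangle\ge-\kappa$ for all orthonormal pairs $e,e'$. Then $|A_\nu|^2\le n\kappa|\nu|^2$. In particular, $|A_\nu|^2\le n|\nu|^2$ if $M$ has nonnegative sectional curvature.*

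*Proof.* Let $|\nu|=1$, and let $e_i$ be an orthonormal eigenbasis of $A_\nu$ with eigenvalues $a_i$. Put $B_i=B(e_i,e_i)$. Since $\sum B_i=0$ and $\sum a_i=0$,
$$|A_\nu|^4=\Big\langle\sum a_iB_i,\nu\Big\rangle^2\le\Big|\sum a_iB_i\Big|^2=-\sum_{i<j}\langle B_i,B_j\rangle(a_i-a_j)^2\le n\kappa|A_\nu|^2 .$$
The last assertion follows from the Gauss equation $\langle B(e,e),B(e',e')\rangle=\sec(e,e')-1+|B(e,e')|^2$. ∎

The metric induced by $F$ is the round metric multiplied by $c^2$ on vertical vectors and by $L^2>c^2$ on horizontal vectors. Scaling the round metric by $t$ along the fibres of any Hopf fibration gives positive sectional curvature when $0<t<4/3$ [VZ, Theorem A]. Hence every link $M$ has positive curvature, and
$$|A_\nu|^2\le n|\nu|^2\qquad\text{for all }k\text{ and all }S. \tag{2}$$

**Proof of Theorem A.** We use the radial argument of Simons [S]. The normal spaces of the cone are constant along rays, so (2) gives
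$$\delta^2(V)\ge\int_C\Big(|\partial_rV|^2-\frac n{r^2}|V|^2\Big),\qquad r=|w|.$$
Hardy's inequality
$$\int_0^\infty|\partial_rV|^2r^n\,dr\ge\frac{(n-1)^2}4\int_0^\infty|V|^2r^{n-2}\,dr$$
gives the stated estimate, whose constant is positive for $n\ge7$.

The remaining Type (I) cones are area-minimizing, hence stable: for $k=2$ by [HL, XYZ2], and for $(5,4,4)$ by Section 5. Type (II) cones are unstable by [NZ]. ∎

## 3. A criterion for area-minimization

The following is Lawlor's calibration [L], stated so that the fibres of the retraction may be curved.

**Lemma 2.** *Let $M^n$ be a closed oriented embedded submanifold of the unit sphere of $\mathbb R^m$, with cone $C$, and let $t_0>0$. Let $\Omega\subset\mathbb R^m\setminus\{0\}$ be open and contain $C\setminus\{0\}$. Let $\Pi:\Omega\to M$ be a submersion that equals radial projection on $C\setminus\{0\}$. For $w\in\Omega$ put*
$$R=\langle w,\Pi w\rangle,\qquad \zeta=\frac{|w-R\,\Pi w|}{t_0R}.$$
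*Assume that $R>0$ and $\zeta<1$ on $\Omega$, and that $\zeta\to1$ at every nonzero point of $\partial\Omega$. Let $g$ be a polynomial with $g(0)=1$ and $g'(0)=g(1)=0$, and put*
$$G(\zeta)=\Big(g-\frac{\zeta g'}{n+1}\Big)^2+\Big(\frac{g'}{(n+1)t_0}\Big)^2 .$$
*If $R^n\sqrt{G(\zeta)}\,|\Pi^*\mathrm{vol}_M|\le1$ on $\Omega$, then $C$ is area-minimizing.*

*Proof.* Let $U=R^{n+1}g(\zeta)/(n+1)$ on $\Omega$, and $U=0$ elsewhere. It is continuous on $\mathbb R^m$ and $C^1$ on $\Omega$.

On the fibre $\Pi^{-1}(P)$, the function $U$ is the restriction of
$$RP+w'\longmapsto \frac{R^{n+1}}{n+1}\,g\Big(\frac{|w'|}{t_0R}\Big)\qquad(w'\perp P),$$
whose Euclidean gradient has length $R^n\sqrt G$. The form $\Pi^*\mathrm{vol}_M$ is simple, and its kernel is the tangent space of the fibre. Hence $|dU\wedge\Pi^*\mathrm{vol}_M|\le1$.

For $\delta>0$ choose a smooth $\chi$ with $0\le\chi'\le1$, $\chi=0$ on $(-\infty,\delta]$, and $\chi(a)\ge a-2\delta$. The form $\phi=\chi(U)\Pi^*\mathrm{vol}_M$ extends by zero to a $C^1$ form on $\mathbb R^m$ with $|d\phi|\le1$. Every compactly supported integral current $T$ with $\partial T=M$ therefore satisfies
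$$\mathbf M(T)\ge T(d\phi)=\int_M\phi\ge\Big(\frac1{n+1}-2\delta\Big)\operatorname{vol}(M).$$
Let $\delta\to0$. ∎

For $n\ge7$ put $h_0=\dfrac{49}{9(n+1)^2+49}$. One checks directly that
$$nh_0<0.55,\qquad nh_0<\frac6{n+3}. \tag{3}$$

**Proposition 3.** *Let $M^n$, $n\ge7$, be a closed oriented embedded minimal submanifold of a unit sphere, with nonnegative sectional curvature. Suppose that $\frac14|P-Q|^2>h_0$ whenever $P\ne Q$ are points of $M$ with $P\perp T_QM$. Then the cone over $M$ is area-minimizing.*

*Proof.* Take $t_0=\frac7{3(n+1)}$, so that $h_0=\sin^2(\arctan t_0)$.

*Step 1: the determinant* (compare [L]). Let $v$ be normal to $M$ in the sphere, with $|v|=t_0\zeta$ and $0<\zeta\le1$. Put
$$z=\sqrt{n-1}\,|v|\le\tfrac{7\sqrt6}{24}\zeta\le0.7145\,\zeta .$$
By Lemma 1, the eigenvalues $x_i$ of $A_v$ satisfy $\sum x_i=0$ and $\sum x_i^2\le\frac n{n-1}z^2$. Hence $x_i\le z$.

Let $p_2$ be the quadratic that agrees with $\log(1-x)$ at $z$, and to first order at $-z/(n-1)$. The second and third derivatives of $\log(1-x)$ are negative. So $p_2$ is concave, and $\log(1-x)\ge p_2(x)$ for $x\le z$. Thus
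$$\sum\log(1-x_i)\ge\sum p_2(x_i)\ge p_2(z)+(n-1)\,p_2\Big(\frac{-z}{n-1}\Big),$$
which gives
$$\det(I-A_v)\ge(1-z)\Big(1+\frac z{n-1}\Big)^{n-1}\ge(1-z)\Big(1+\frac z6\Big)^6=1-\tfrac7{12}z^2-\tfrac{35}{108}z^3-\cdots .$$
The omitted coefficients are negative. Substituting $0.7145\,\zeta$ for $z$ gives a lower bound $1-\sum_{i\ge2}c_i\zeta^i$ with $c_i\ge0$, $c_2<0.3$, $c_3<0.12$ and $\sum c_i<0.44$. Therefore
$$\det(I-A_v)\ge j(\zeta):=1-0.3\zeta^2-0.12\zeta^3-0.02\zeta^4>0. \tag{4}$$

*Step 2: the tube is embedded.* By (4), the normal exponential map of $M$ in the sphere is a local diffeomorphism at vectors of length at most $\arctan t_0$. Klingenberg's argument shows that it is injective there.

Indeed, suppose not. By compactness, choose two distinct normal geodesics with a common endpoint for which the larger length $a\le\arctan t_0$ is least. The local inverses define two length functions near this endpoint, and their maximum has a local minimum there. So both lengths equal $a$, and their unit gradients are opposite. The two geodesics thus form one geodesic of length $2a<\pi$, normal to $M$ at both ends $P\ne Q$. Then $P\perp T_QM$ and $\frac14|P-Q|^2=\sin^2a\le h_0$, a contradiction.

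We may therefore define $\Pi(R(P+v))=P$ on
$$\Omega=\{R(P+v):R>0,\ P\in M,\ v\text{ normal at }P,\ |v|<t_0\}.$$
The component of $d(R(P+v))$ in $T_PM$ is $R(I-A_v)\,dP$. Hence $|\Pi^*\mathrm{vol}_M|^{-1}=R^n\det(I-A_v)$.

*Step 3: the profile.* Take $g=1-1.48\zeta^2+0.12\zeta^3+0.36\zeta^4$. On $[0,1]$ we have $g\ge0\ge g'$, so
$$\begin{aligned}G&\le(g-\zeta g'/8)^2+\tfrac9{49}g'^2\\&\le1-0.61\zeta^2-0.24\zeta^3+0.051\zeta^4+0.024\zeta^5-0.013\zeta^6+0.027\zeta^7+0.033\zeta^8 .\end{aligned}$$
The second line is obtained by expanding and rounding each coefficient up. Also
$$j^2\ge1-0.6\zeta^2-0.24\zeta^3+0.05\zeta^4+0.072\zeta^5+0.026\zeta^6 .$$
Hence on $[0,1]$,
$$j^2-G\ge(0.01\zeta^2-0.001\zeta^4)+(0.048\zeta^5-0.027\zeta^7)+(0.039\zeta^6-0.033\zeta^8)\ge0 .$$
Lemma 2 applies. ∎

## 4. Theorem B for $n\ge7$

By [XYZ2] we may assume $k\ge4$. Let $\gamma$ be a unit speed horizontal great circle in $S^n$, and put
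$$W(t)=\tfrac14|f(\gamma(t))-f(\gamma(0))|^2 .$$
This function has period $\pi$. The next lemma is a form of Schur's bow lemma.

**Lemma 4.** *We have $W'\ge0$ on $[0,\pi/k]$, and $W(t)\ge\frac{\lambda^2}{k^2}\sin^2\frac{kt}2$ for $|t|\le2\pi/k$.*

*Proof.* The unit vector $T=(f\circ\gamma)'/\lambda$ is a trigonometric polynomial of degree at most $k$. Bernstein's inequality, applied to its scalar projections, gives $|T'|\le k$. So $\langle T(a),T(b)\rangle\ge\cos k(a-b)$ whenever $|a-b|\le\pi/k$. For $0\le t\le\pi/k$ this gives
$$W'(t)=\frac{\lambda^2}2\int_0^t\langle T(t),T(a)\rangle\,da\ge\frac{\lambda^2}{2k}\sin kt\ge0 .$$
For $0\le t\le2\pi/k$ it gives
$$2\sqrt{W(t)}\ge\lambda\int_0^t\langle T(a),T(t/2)\rangle\,da\ge\frac{2\lambda}k\sin\frac{kt}2 .$$
For negative $t$, reverse $\gamma$. ∎

We recall the spherical functions of $\mathbb P$ [H]. If $d\in[0,\pi/2]$ is the distance from $\pi(x)$ to $\pi(y)$, then $\langle f_0(x),f_0(y)\rangle=\Phi(d)$. Here $\Phi$ is the Jacobi polynomial $P_{k/2}^{(p/2-1,\,(q-1)/2)}(\cos2d)$, normalized by $\Phi(0)=1$. It satisfies
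$$\Phi''+\big((p-1)\cot d-q\tan d\big)\Phi'+\Lambda\Phi=0,\qquad |\Phi(\pi/2)|=\prod_{i=0}^{k/2-1}\frac{q+1+2i}{p+2i}\le\frac{q+1}p .$$

**Lemma 5.** *Let $n\ge7$, $k\ge6$ and $\pi/k\le d\le\pi/2$. If $(n,p)$ is $(7,4)$ or $(15,8)$, assume also that $d\le\pi/3$. Then $|\Phi(d)|\le1-2/p$.*

*Proof.* Note that $p\ge4$. Define $d_*$ by $\tan^2d_*=(p-1)/q$. By the differential equation, Sonine's function $\Phi^2+\Phi'^2/\Lambda$ is nonincreasing on $[0,d_*]$ and nondecreasing on $[d_*,\pi/2]$. The equation also shows that $\Phi$ decreases up to its first zero $d_1$.

Suppose $d\le d_*$. If $d\le d_1$, then Lemma 4 gives
$$0\le\Phi(d)\le\Phi(\pi/k)\le1-2\lambda^2/k^2\le1-2/p .$$
If $d>d_1$, then $\Phi(d)^2\le\Phi'(d_1)^2/\Lambda\le\lambda^2/\Lambda=1/p\le(1-2/p)^2$.

Suppose $d>d_*$. Outside the two exceptional cases we have $p\ge2(q+1)$. Since $\Phi'(\pi/2)=0$, this gives $|\Phi(d)|\le|\Phi(\pi/2)|\le\frac12\le 1-2/p$. In the exceptional cases $p=q+1$, so $d_*=\pi/4$ and $|\Phi(d)|=|\Phi(\pi/2-d)|$. Since $\pi/2-d\in[\pi/6,\pi/4]\subset[\pi/k,d_*]$, the previous paragraph applies. ∎

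We now verify the hypothesis of Proposition 3. Let $x\ne y$ with $F(x)\perp T_{F(y)}M$, and put $h=\frac14|F(x)-F(y)|^2$. We must show that $h>h_0$.

For vertical $V$ at $y$ we have $dF(V)=(cV,0)$, so $x\perp V$. Hence $x=\gamma(0)$ and $y=\gamma(\ell)$ for a horizontal great circle $\gamma$ and some $\ell\in(0,\pi]$. The function
$$\tfrac14|F(\gamma(t))-F(x)|^2=c^2\sin^2(t/2)+s^2W(t)$$
is critical at $\ell$. Lemma 4 therefore forces $\ell>\pi/k$.

If $\ell\ge\pi-\pi/k$, then $h\ge c^2\sin^2(3\pi/8)>\frac3{4n}>h_0$. Otherwise put $d=\min(\ell,\pi-\ell)$. Then
$$\pi/k\le d\le\pi/2,\qquad h\ge c^2\sin^2(d/2)+s^2W(\ell),\qquad W(\ell)\in\{W(d),W(-d)\}. \tag{5}$$

**Case (c).** We claim that $h\ge\frac34c^2\sin^2(\pi/k)$. This is clear if $d\ge2\pi/k$. Otherwise put $\delta=\pi/k-d/2\in[0,\pi/2k]$, so that $\sin(kd/2)=\sin k\delta\ge2k\delta/\pi$. By (1),
$$\frac{s^2\lambda^2}{c^2}\ge\frac{3(n+4)}q\ge\frac{57}7>\frac{3\pi^2}4 .$$
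Lemma 4 and (5) now give
$$h\ge c^2\big(\sin^2(d/2)+3\delta^2\big)\ge\tfrac34c^2\big(\sin(d/2)+\delta\big)^2\ge\tfrac34c^2\sin^2(\pi/k),$$
as claimed. Since $\sin^2(\pi/k)\ge8/k^2$ and $k^2\le nq$, we get $h\ge6/n^2>h_0$.

**Case (b).** If $q\ge3$, case (c) applies. Let $q=1$. Then $s^2\lambda^2\ge33c^2$ and $nc^2=\frac{4n+12}{3n+13}\ge\frac{20}{17}$. Since $\pi/4\le d\le\pi/2$, Lemma 4 gives $W(\ell)\ge\frac{\lambda^2}{16}\sin^22d\ge\frac{\lambda^2}8\cos^2d$. Hence
$$nh\ge\frac{nc^2}2\Big(1-\cos d+\frac{33}4\cos^2d\Big)\ge\frac{10}{17}\cdot\frac{32}{33}>0.55>nh_0 .$$

**Case (a).** By case (b) we may assume $k\ge6$. If $(n,p)$ is $(7,4)$ or $(15,8)$ and $d\ge\pi/3$, then $h\ge c^2/4>\frac3{4n}>h_0$.

Otherwise Lemma 5 applies. Put $\tau=6/(n+3)$. The hypothesis on $S$ gives $I+S\ge\tau I$, so $W(\ell)\ge\frac\tau2(1-\Phi(d))\ge\tau/p$. Also $\sin^2(d/2)\ge1/k^2\ge\tau/\Lambda$. By (5), (1) and (3),
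$$h\ge\tau\Big(\frac{c^2}\Lambda+\frac{s^2}p\Big)=\frac\tau n>h_0 .$$

Proposition 3 now proves Theorem B for $n\ge7$.

## 5. The cone of type $(5,4,4)$

Here $\mathbb P=\mathbb{CP}^2$, $\lambda^2=8$, $c^2=\frac8{35}$, $s^2=\frac{27}{35}$ and $L^2=\frac{32}5$.

The unit normal $(-sx,cf(x))$ has $|A|^2=\frac{135}{32}$, which exceeds the Hardy constant $4$. So the pointwise curvature argument of Section 2 cannot give even stability. We will apply Lemma 2 to a retraction with curved fibres.

On $\mathbb C^3$ we write $\langle\,,\rangle$ for the real inner product and $\langle\,,\rangle_{\mathbb C}$ for the Hermitian one. The horizontal space $H_u$ at $u\in S^5$ is the Hermitian complement of $u$.

### 5.1. Rigidity

**Lemma 6.** *Every map $f$ of type $(5,4,4)$ is congruent to $f_0$.*

*Proof.* It suffices to show that $Z(x,y)=\langle f(x),f(y)\rangle-\langle f_0(x),f_0(y)\rangle$ vanishes.

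Let $(x,e,x')$ be a unitary basis and $\gamma(t)=x\cos t+e\sin t$. Write $f(\gamma(t))=\sum_{|j|\le2}a_j\exp(2ijt)$. Since $|f\circ\gamma|$ and $|(f\circ\gamma)'|$ are constant, for $m\ne0$ we have
$$\sum_{j+l=m}a_j\cdot a_l=\sum_{j+l=m}jl\,a_j\cdot a_l=0,$$
where the product is complex bilinear. Going through $m=4,3,2,1$ and conjugating shows that $a_j\cdot a_l=0$ unless $j+l=0$. The same holds for $f_0$.

So $Z(\gamma(t),\gamma(t'))$ is a linear combination of $1$, $\cos2(t-t')$ and $\cos4(t-t')$. It vanishes at $t=t'$ together with its second derivative. Therefore
$$Z(\gamma(t),\gamma(t'))=Z(x,e)\sin^4(t-t'). \tag{6}$$

Thus $Z(x,e)$ is invariant under real rotations of the pair $(x,e)$. It is also invariant under changes of phase of either vector. These operations generate $U(2)$, so $Z(x,e)=\kappa([x'])$ for a function $\kappa$ on $\mathbb{CP}^2$.

By (6) and phase invariance, the homogeneous harmonic quartic $Z(x,\cdot)$ on $\mathbb C^3$ depends only on the projection to $H_x\cong\mathbb C^2$. It therefore defines a spherical harmonic of degree two on the projective line of $H_x$, a round $2$-sphere. Such a function has mean zero and takes equal values at antipodal points.

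Hence $\kappa([x'])=\kappa([e])$ for any two orthogonal lines. Any two lines in $\mathbb C^3$ have a common orthogonal line, so $\kappa$ is constant. The mean zero property gives $\kappa=0$, and so $Z=0$. ∎

From now on $f=f_0$. Let $N_u$ be the orthogonal complement of $\mathbb Rf(u)\oplus df(H_u)$ in $E$. For a unit vector $e\in H_u$ put
$$v=u\cos d+e\sin d,\qquad \sigma=\sin^2d,\qquad \psi=1-\tfrac53\sigma .$$
The spherical function is $\Phi=1-4\sigma+\frac{10}3\sigma^2=(6\psi^2-1)/5$. Differentiating $\langle f(u),f(v)\rangle=\Phi$ in $u$ gives
$$f(v)=\Phi f(u)+\psi\sin d\cos d\;df(e)+\nu,\qquad \nu\in N_u, \tag{7}$$
where
$$|\nu|^2=1-\Phi^2-8\sigma(1-\sigma)\psi^2=\tfrac34(1-\Phi)^2-\tfrac59\sigma^3(4-5\sigma). \tag{8}$$

In the rest of this section, $B$ and $A_\eta$ refer to the immersion $\iota$, whose induced metric has curvature at least $\frac18$. Letting $d\to0$ in (8) shows that $|B(e_1,e_1)|^2=\frac34$ for every unit vector $e_1$ of that metric. For an orthonormal pair, polarization and the Gauss equation give
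$$\langle B_{11},B_{22}\rangle+2|B_{12}|^2=\tfrac34,\qquad \langle B_{11},B_{22}\rangle-|B_{12}|^2\ge-\tfrac78 .$$
So Lemma 1 applies with $\kappa=\frac13$. Regarding $A_\eta$ as a trace-free endomorphism of $H_u$, we obtain
$$\|A_\eta\|\le\tfrac{\sqrt3}2|\eta|,\qquad |A_\eta|^2\le\tfrac43|\eta|^2\qquad(\eta\in N_u). \tag{9}$$

### 5.2. The retraction

Take parameters $u\in S^5$, $R>0$, $|z|<1$, $X\in H_u$ and $\eta\in N_u$. Put
$$r=cR(1-z),\qquad \rho=sR\big(1+\tfrac8{27}z\big),\qquad Y=-\frac r{\lambda\rho}X,$$
$$b^2=|X|^2+|Y|^2+|\eta|^2,\qquad \zeta^2=z^2+\frac{27\,b^2}{8R^2}.$$
Let $\Omega$ be the set of points
$$w=(x,y)=\big(ru+X,\ \rho f(u)+\lambda^{-1}df(Y)+\eta\big)\qquad\text{with }\zeta<1. \tag{10}$$
Since $(27+8z)^2-665(1-z^2)=(27z+8)^2$, we have
$$\epsilon^2:=\frac{b^2}{\rho^2}=\frac{280(\zeta^2-z^2)}{(27+8z)^2}<\frac8{19}. \tag{11}$$

**Lemma 7.** *For $w$ as in (10), $[u]$ is the unique maximum point on $\mathbb{CP}^2$ of*
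$$\mathcal E([v])=|\langle x,v\rangle_{\mathbb C}|^2+\langle y,f(v)\rangle^2 .$$

*Proof.* Every point other than $[u]$ is $[v]$ with $v$ as in (7) and $0<\sigma\le1$. Then $|\Phi|<1$. We first show that
$$(1-\sigma)(1-\Phi\psi)^2+\sigma\le\tfrac53(1-\Phi^2),\qquad 2|\Phi||\nu|\le\tfrac{\sqrt3}2(1-\Phi^2). \tag{12}$$

If $\sigma\le\frac15$, then $\frac13\le\Phi\le\psi\le1$. So $(1-\Phi\psi)^2\le1-\Phi^2$ and $\sigma=\frac35(1-\psi)\le\frac35(1-\Phi^2)$. Also $|\nu|\le\frac{\sqrt3}2(1-\Phi)$ by (8), and $2\Phi\le1+\Phi$. Both inequalities follow.

If $\sigma\ge\frac15$, then $|\psi|\le\frac23$ and $|\Phi|\le\frac13$. The left side of the first inequality is at most $\frac45(\frac{11}9)^2+\frac15<\frac53\cdot\frac89$. The second follows from $|\nu|^2\le1-\Phi^2$ and $4\Phi^2\le\frac12(1-\Phi^2)$. This proves (12).

Now write $y=\rho f(u)+y'$. By (7),
$$\langle y',f(v)\rangle=-\frac r\rho\,\psi\sin d\cos d\,\langle X,e\rangle+\langle\eta,\nu\rangle,\qquad \langle y',f(v)\rangle^2\le(1-\Phi^2)|y'|^2 .$$
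Therefore
$$\begin{aligned}\mathcal E([u])-\mathcal E([v])\ge{}& r^2\sigma-2r\sqrt{\sigma(1-\sigma)}\,(1-\Phi\psi)\langle X,e\rangle-\sigma|X|^2\\&+(1-\Phi^2)(\rho^2-|Y|^2-|\eta|^2)-2\rho|\Phi||\nu||\eta| .\end{aligned}$$
Complete the square in $r\sqrt\sigma$ and apply (12). Then complete the square in $|\eta|$ and apply (11). This gives
$$\frac{\mathcal E([u])-\mathcal E([v])}{1-\Phi^2}\ge\rho^2-\tfrac53b^2+\tfrac23|\eta|^2-\tfrac{\sqrt3}2\rho|\eta|\ge\Big(1-\frac{40}{57}-\frac9{32}\Big)\rho^2>0 .\qquad∎$$

Thus $w$ determines $[u]$. The condition $\langle x,u\rangle_{\mathbb C}>0$ then determines $u$, and hence all the parameters. Define $\Pi(w)=F(u)$.

With $t_0=c/s$, the quantities $R$ and $\zeta$ are those of Lemma 2. Suppose points of $\Omega$ converge to a nonzero point while $\zeta$ stays bounded away from $1$. Then a subsequence of their parameters converges, so the limit lies in $\Omega$. Once $\Omega$ is known to be open, this gives the boundary condition of Lemma 2.

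### 5.3. The Jacobian

Put $D^2=r^2+8\rho^2$. Differentiating twice along $u\cos d+e\sin d$ shows that the Hessian of $\frac12\mathcal E$ at $[u]$ is $-D^2(I-K)$, where
$$K=\frac1{D^2}\Big(8\rho A_\eta+\big(1+r^2/\rho^2\big)X\otimes X+iX\otimes iX\Big).$$
The part of $K$ involving $X$ has eigenvalues $0,0$ and
$$m_1=(1+r^2/\rho^2)|X|^2/D^2,\qquad m_2=|X|^2/D^2 .$$

Let $\alpha=|\eta|/\rho$ and $\beta=|X|/\rho$, so that $\alpha^2+\beta^2\le\epsilon^2<0.65^2$. Since $r^2/\rho^2\le\frac{864}{361}<\frac52$, we have $m_1\le\beta^2/3$. Also $m_2\le\beta^2/8$. With (9), this gives
$$\|K\|\le\tfrac{\sqrt3}2\alpha+\tfrac13\beta^2\le\epsilon\sqrt{\tfrac34+\tfrac19\beta^2}<\tfrac35,\qquad |K|^2\le\big(\tfrac2{\sqrt3}\alpha+\tfrac38\beta^2\big)^2\le\tfrac43\alpha^2+\tfrac23\beta^2. \tag{13}$$

In particular, the maximum is nondegenerate. For a point decomposed as in (10) with $Y$ arbitrary, the condition that $[u]$ be critical for $\mathcal E$ is exactly $rX+\lambda\rho Y=0$. The implicit function theorem and Lemma 7 therefore show that $\Omega$ is open and that $u$ is a smooth function on $\Omega$.

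Write $du=\vartheta\,iu+du^H$, with $du^H$ horizontal. The critical point equation is
$$\langle x,u\rangle\langle x,e\rangle+\langle x,iu\rangle\langle x,ie\rangle+\langle y,f(u)\rangle\langle y,df(e)\rangle=0\qquad(e\in H_u).$$
Differentiating it gives $D^2\langle(I-K)du^H,e\rangle=\omega_e$, where
$$\omega_e=\big\langle dx,\ re+\langle X,e\rangle u+\langle X,ie\rangle iu\big\rangle+\big\langle dy,\ \rho\,df(e)+\lambda\langle Y,e\rangle f(u)\big\rangle .$$
Differentiating $\langle x,iu\rangle=0$ gives $r\vartheta=\langle dx,iu\rangle+\langle X,i\,du^H\rangle$. So for an orthonormal basis $e_1,\dots,e_4$ of $H_u$,
$$u^*\mathrm{vol}_{S^5}=\pm\frac{\langle dx,iu\rangle\wedge\omega_{e_1}\wedge\dots\wedge\omega_{e_4}}{rD^8\det(I-K)} .$$

After removing their $\langle dx,iu\rangle$ components, the forms $\omega_{e_j}$ have Gram matrix $D^2I+X\otimes X+8Y\otimes Y$. Its determinant is $D^8(1+m_1)$. Since $F^*\mathrm{vol}_M=cL^4\,\mathrm{vol}_{S^5}$, we conclude that $\Pi$ is a submersion and
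$$\frac1{R^5|\Pi^*\mathrm{vol}_M|}=J(z)\,\frac{\det(I-K)}{\sqrt{1+m_1}}, \tag{14}$$
where
$$J(z)=\frac{rD^4}{cL^4R^5}=(1-z)\Big(1+\frac z2+\frac{13z^2}{108}\Big)^2=1-\frac{55}{108}z^2-\frac{10}{27}z^3-\frac{1235}{11664}z^4-\frac{169}{11664}z^5 .$$

We claim that the right side of (14) is at least $J(\zeta)$.

For $t\le\frac35$ we have $\log(1-t)\ge-t-\frac9{10}t^2$. Indeed, $-(t+\log(1-t))/t^2$ is increasing, and is less than $0.88$ at $t=\frac35$. Using (13) and $\operatorname{tr}K=m_1+m_2$, we get
$$\log\frac{\det(I-K)}{\sqrt{1+m_1}}\ge-\tfrac32m_1-m_2-\tfrac9{10}|K|^2\ge-\tfrac65\alpha^2-\big(\tfrac58+\tfrac35\big)\beta^2\ge-\tfrac54\epsilon^2 .$$
Since $0<J\le1$ on $(-1,1)$, the right side of (14) is at least $J(z)-\frac54\epsilon^2$.

On the other hand, $\zeta\ge|z|$ gives $\zeta^3-z^3\ge\frac32|z|(\zeta^2-z^2)$. By the expansion of $J$ and (11),
$$J(z)-J(\zeta)\ge\frac{1+|z|}2(\zeta^2-z^2)\ge\frac{(1+|z|)(27-8|z|)^2}{560}\,\epsilon^2\ge\frac{722}{560}\,\epsilon^2\ge\frac54\epsilon^2 .$$
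Here we used that the log-concave function $(1+t)(27-8t)^2$ takes its minimum on $[0,1]$ at an endpoint. This proves the claim.

### 5.4. The profile

Take $g=(1-\zeta)^2(1+2\zeta+\frac34\zeta^2)$. Then
$$G=\Big(g-\frac{\zeta g'}6\Big)^2+\frac3{32}g'^2=(1-\zeta)^2\Big(1+2\zeta+\tfrac{243}{128}\zeta^2+\tfrac{33}{32}\zeta^3+\tfrac{19}{32}\zeta^4+\tfrac14\zeta^5+\tfrac1{16}\zeta^6\Big).$$
Expanding $(1+\frac\zeta2+\frac{13}{108}\zeta^2)^4$ and rounding down gives
$$J(\zeta)^2\ge(1-\zeta)^2\big(1+2\zeta+1.98\zeta^2+1.22\zeta^3+0.5\zeta^4+0.14\zeta^5+0.02\zeta^6\big).$$
So on $[0,1]$,
$$J^2-G\ge(1-\zeta)^2\big(0.08\zeta^2+0.18\zeta^3-0.1\zeta^4-0.11\zeta^5-0.05\zeta^6\big)\ge0 .$$
By Lemma 2, the $(5,4,4)$ cone is area-minimizing.

This completes cases (a)–(c) of Theorem B. Its last assertion follows from (a), (b), the known case $k=2$, and the instability of Type (II) cones. ∎

## 6. Proof of Theorem C

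Fix $(n,p)$ with $n\ge7$, so that $p\ge4$. All limits below are taken as $k\to\infty$ through even integers. We construct links with two almost coincident sheets of opposite orientation.

Let $\Gamma$ be $SU(l+1)$, $Sp(l+1)$ or $\mathrm{Spin}(9)$, according to the fibration. It acts on $S^n$ preserving the fibration and the orientation. It acts irreducibly on $E$, the map $f_0$ is equivariant, and $\mathcal U$ is invariant.

**Step 1: there are few constraints.** The multiplicity $N=\dim E$ is a polynomial of degree $p-1$ in $k$ (see [B]).

For $S\in\operatorname{Sym}^2E$, the tensor $\langle S\,df_0,df_0\rangle$ on $\mathbb P$ is determined by its values on pairs of Killing fields from a fixed basis of the Lie algebra of $\Gamma$. Each such value is a sum of products of two elements of $E$. Its lift to $S^n$ is thus a polynomial of degree at most $2k$. So it lies in the sum of the eigenspaces of $\mathbb P$ of degrees $0,2,\dots,2k$, which has dimension $O(k^p)$.

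The map $S\mapsto\langle S\,df_0,df_0\rangle$ is injective on $\mathcal U$. Hence
$$\dim\mathcal U/N^2=O(k^{2-p})\to0. \tag{15}$$

**Step 2: the choice of $S$.** Let $\mathsf P$ be the orthogonal projection of $E\otimes E$ onto $\mathcal U$. For a unit vector $a\in E$, Schur's lemma gives $\int_\Gamma\xi a\otimes\xi a\,d\xi=I/N$, with respect to Haar probability measure. So for unit vectors $a,a'$ we have $\int_\Gamma\langle a,\xi a'\rangle^2d\xi=1/N$. By the invariance of $\mathcal U$, we also have
$$\int_\Gamma|\mathsf P(a\otimes\xi a)|^2d\xi=\int_\Gamma\int_\Gamma|\mathsf P(\xi'a\otimes\xi a)|^2\,d\xi\,d\xi'=\frac{\dim\mathcal U}{N^2}.$$

Fix $o\in S^n$ and a horizontal orthonormal basis $e_1,\dots,e_p$ at $o$. The vectors $a_0=f_0(o)$ and $a_i=df_0(e_i)/\lambda$ are orthonormal. By (15), the nonnegative functions
$$\Theta_k(\xi)=\sum_{i,j=0}^p\langle a_i,\xi a_j\rangle^2+\sum_{i=0}^p|\mathsf P(a_i\otimes\xi a_i)|^2$$
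have integrals tending to zero. So their infima over any fixed neighbourhood of the identity tend to zero. A diagonal argument gives $\xi_k\to1$ with $\Theta_k(\xi_k)\to0$.

Put $b_i=\varepsilon_i\,\xi_ka_i$, where $\varepsilon_1=-1$ and $\varepsilon_i=1$ for $i\ne1$. Define
$$T=\sum_{i=0}^p(a_i\otimes b_i+b_i\otimes a_i),\qquad S=\frac{T-\mathsf PT}{\|T-\mathsf PT\|}.$$
The Gram matrix of the $2p+2$ vectors $a_i,b_i$ tends to the identity. Hence $\|T\|\to1$ and $|(I+T)(a_i-b_i)|\to0$. Also $|\mathsf PT|\to0$.

So for large $k$ the operator $S$ is defined, and $\|S-T\|\to0$. It lies in $\mathcal M$, because $S\perp\mathcal U$ and $\|S\|=1$. With $\mathsf A=(I+S)^{1/2}$ we obtain
$$|\mathsf A(a_i-b_i)|^2=\langle(I+S)(a_i-b_i),\,a_i-b_i\rangle\to0. \tag{16}$$

**Step 3: opposite sheets.** Take $f=\mathsf Af_0$, and put $P=F(o)$ and $P'=F(\xi_ko)$. By (16) with $i=0$, we have $|P-P'|\to0$.

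Let $v_1,\dots,v_q$ be a vertical orthonormal basis at $o$. The cone $C_S$ has the following equally oriented orthonormal frames at $P$ and $P'$:
$$P,\quad(v_j,0),\quad L^{-1}(ce_i,\ s\lambda\,\mathsf Aa_i);$$
$$P',\quad(\xi_kv_j,0),\quad L^{-1}(c\,\xi_ke_i,\ \varepsilon_is\lambda\,\mathsf Ab_i).$$
Here $c/L\to0$ and $s\lambda/L\to1$. By (16), the difference of the two frames tends to zero after the sign of exactly one vector is changed.

**Step 4: a competitor.** By (2), the second fundamental form of $C_S$ on $\{|w|\ge\frac12\}$ is bounded in terms of $n$ alone. Fix a small $\delta>0$, depending only on $n$. For large $k$, the points and the sign-corrected frames of Step 3 differ by less than $\delta^2$.

Use coordinates centred at $P$. By the curvature bound, the sheets of $C_S$ through $P$ and $P'$ contain graphs over the same disc of radius $\delta$ in $T_PC_S$. These graphs have slopes $O(\delta)$ and heights $O(\delta^2)$, with constants depending only on $n$. Projection to the disc preserves the orientation of one graph and reverses that of the other. Since the cone is embedded, the graphs are disjoint.

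Remove both graphs, and insert the suitably oriented ruled cylinder joining their boundaries. The orientations are opposite, so the boundary of the current is unchanged. The mass removed is at least $2\omega_{n+1}\delta^{n+1}$, where $\omega_{n+1}$ is the volume of the unit ball of $\mathbb R^{n+1}$. The mass added is $O(\delta^{n+2})$. For small $\delta$, this strictly decreases the mass in the ball of radius $2$. So $C_S$ is not area-minimizing.

For fixed $k$, the closeness conditions used in Step 4 are open in $S$. Stability follows from Theorem A. ∎

By (15), $\dim\mathcal M\sim N^2/2$. So for fixed $(n,p)$ with $n\ge7$, the minimizing family of Theorem B(a) and the non-minimizing family of Theorem C both depend on a number of parameters of order $k^{2p-2}$.
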